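\documentclass[12pt]{amsart}
\usepackage{amsmath,amscd,amssymb,amsfonts}
\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\G{{\mathbb G}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\DD{{\mathcal D}}
\def\E{{\mathcal E}}
\def\GG{{\mathcal G}}
\def\HH{{\mathcal H}}
\def\M{{\mathcal M}}
\def\O{{\mathcal O}}
\def\uO{\underline{\Omega}}
\def\CH{{\rm CH}}
\def\Hom{{\rm Hom}}
\def\Ext{{\rm Ext}}
\def\Hdg{{\rm Hdg}}
\def\MHS{{\rm MHS}}
\def\Sym{{\rm Sym}}
\def\Spec{{\rm Spec}\,}
\def\cdh{{\rm cdh}}
\def\fib{{\rm fib}}
\def\ch{{\rm ch}}

\begin{document}
\title[Higher Hodge cycles and one singular point]
{Higher Hodge Cycles and Varieties with One Singular Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
M.~Saito deduced the conjecture of Beilinson and Jannsen on the higher
Chow groups of smooth varieties over $\overline{\Q}$ from two hypotheses
on smooth projective varieties: the Hodge conjecture, and the
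injectivity of all regulators.
We show that, in each weight $p$, both can be replaced by a single
consequence of them which does not involve higher cycles. It is the Hodge
conjecture for the $p$-th Chern character of vector bundles on rational
normal projective varieties with one singular point.
We obtain the injectivity of the regulator and the surjectivity onto
higher Hodge cycles for all separated schemes of finite type, with
integral coefficients in a range of degrees.
Taken for all $p$, the new hypothesis is also necessary.
\end{abstract}
\maketitle

\centerline{{\bf Introduction}}

\bigskip\noindent
Let $k$ be the algebraic closure of $\Q$ in $\C$.
For a smooth quasi-projective variety $X$ over $k$, write
$H_{\M}^{2p-n}(X,\Z(p))$ for the higher Chow group $\CH^p(X,n)$, and set
$\Hdg^{m,p}(X)=\Hom_{\MHS}(\Q,H^m(X(\C),\Q)(p))$.
The regulator
$$
H_{\M}^{2p-n}(X,\Q(p))\to H_{\DD}^{2p-n}(X,\Q(p))
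\leqno(0.1)
$$
is expected to be injective, and a conjecture of Beilinson [4] and
Jannsen [12] predicts the surjectivity of the induced map
$$
H_{\M}^{2p-n}(X,\Q(p))\to\Hdg^{2p-n,p}(X).
\leqno(0.2)
$$
M.~Saito ([20], Theorem~0.3) proved both assertions, for all such $X$
and all $p,n$, under the following hypothesis.

\medskip\noindent
(S)\,\, For every smooth projective variety over $k$, the Hodge
conjecture holds and (0.1) is injective for all $p,n$.

\medskip\noindent
The surjectivity is treated again under (S) by Kerr and Lewis
([15], Proposition~3.7) and by de Jeu and Lewis ([13], \S4).
These arguments take the injectivity for higher Chow groups as an
input. The proof in [20] also uses the Hodge conjecture on products, in
codimensions not bounded in terms of $p$.
For singular projective varieties over $k$, Arapura conjectured that
every class in $\Hdg^{2p,p}$ comes from cdh motivic cohomology, and
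derived a weaker assertion from the Hodge and Bloch--Beilinson
conjectures ([1], Conjecture~8.1 and Proposition~8.3).

In this paper we weaken the hypothesis and extend the conclusion to all
separated schemes of finite type over $k$, reduced or not.
For such a scheme, $H_{\M}$ is the motivic cohomology of Elmanto and
Morrow [9], so that the source of (0.1) is the weight $p$ part of
$K_n(X)_{\Q}$.
The target is absolute Hodge cohomology, corrected by the derived
de Rham complex, see (1.3).
The target of (0.2) is replaced by the image of $H_{\DD}$, whose elements
we call {\it strong} Hodge classes.
Such a restriction is needed already for line bundles on normal
surfaces [3]. For smooth $X$ nothing is changed.

Our hypothesis concerns only vector bundles and the truncated complex
$\Omega_Y^{<p}$ of ordinary K\"ahler differentials.

\medskip\noindent
H$(p)$\,\, Let $Y$ be a rational normal projective variety over $k$ with
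at most one singular point. Then the kernel of
$$
H^{2p}(Y(\C),\Q(p))\to H^{2p}(Y(\C),\Omega_Y^{<p})
$$
is spanned by the classes $\ch_p(F)$ of vector bundles $F$ on $Y$.

\medskip\noindent
For smooth $Y$ this is the usual Hodge conjecture in codimension $p$.
For the constraints imposed on Chern classes by K\"ahler differentials,
see [2], [18].

\medskip\noindent
{\bf 0.3.~Theorem.} {\it Fix $p\ge 2$, and assume {\rm H}$(p)$.
Let $X$ be any separated scheme of finite type over $k$.
Then {\rm (0.1)} is injective for all $n\ge 0$, and {\rm (0.2)} is
surjective for all $n\ge 1$.
With $\Z$-coefficients, the injectivity holds for $n\ge p-2$ and the
surjectivity for $n\ge p-1$.}

\medskip
Thus no injectivity is assumed, and only one codimension is used.
For instance, H$(p)$ alone implies the Bloch--Beilinson conjecture on
the Abel--Jacobi map in codimension $p$ over $k$, and the
Beilinson--Soul\'e vanishing conjecture in weight $p$ in characteristic
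zero, see (3.4).
The next theorem shows that H$(p)$ is a consequence of (S), and that the
hypotheses H$(p)$, taken together, cannot be weakened.

\medskip\noindent
{\bf 0.4.~Theorem.} {\it The following conditions are equivalent.

\smallskip\noindent
{\rm (a)} The hypothesis {\rm (S)} holds.

\noindent
{\rm (b)} The hypothesis {\rm H}$(p)$ holds for every $p\ge 2$.

\noindent
{\rm (c)} For every separated scheme of finite type over $k$, every
$p\ge 0$ and every $n\in\Z$, the map {\rm (0.1)} is injective and
{\rm (0.2)} is surjective.

\noindent
{\rm (d)} For every projective scheme $X$ over $k$ and every $p$, all
classes in $\Hdg^{2p,p}(X)$ come from cdh motivic cohomology, as
conjectured by Arapura.}

\medskip
Like Saito's theorem, these are implications between conjectures: we do
not prove H$(p)$ for any $p\ge 2$.
They rest on an unconditional geometric result, Theorem~(2.1).
It says that a Hodge class in $H^{2p}(Z,T;\Q)(p)$, with $Z$ smooth
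quasi-projective and $T$ closed, is always induced by a strong Hodge
class on a normal projective variety with at most one singular point,
stably birational to $Z$.
Saito's theorem is used only to derive (c) and (d) from (a).

Some of the ideas have predecessors.
The link between the kernel of the Abel--Jacobi map and non-algebraic
Hodge classes goes back to the examples of Jannsen and Bloch
([12], \S9 and Appendix~A).
The contraction in (2.4) is a relative form of Jouanolou's device [14].
Other contractions producing isolated singularities with a prescribed
exceptional set appear in [3], [16].
For proper schemes, Deligne cohomology with the derived de Rham complex
is considered in [17].

\bigskip\bigskip
\centerline{{\bf 1.~Deligne cohomology of singular schemes}}

\bigskip\noindent
{\bf 1.1.~Conventions.}
Schemes are separated and of finite type over $k$, and a variety is an
integral scheme.
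A pair $(X,T)$ consists of a scheme and a closed subscheme.
Presheaves take values in the derived $\infty$-category of abelian
groups, and fibers and limits are taken there.
For a presheaf $\E$, set $\E(X,T)=\fib(\E(X)\to\E(T))$.

We call $\E$ {\it invariant} if it is an $\A^1$-invariant cdh sheaf.
Such a presheaf ignores nilpotents, and satisfies Mayer--Vietoris for
finite open covers and for finite closed covers.
A morphism of schemes or of pairs is an {\it equivalence} if it induces
an isomorphism on every invariant presheaf.
A torsor under a vector bundle is an equivalence. So is
$$
(X',f^{-1}T)\to(X,T)
\leqno(1.1.1)
$$
if $f:X'\to X$ is proper and is an isomorphism over $X\setminus T$.

Let $M(X,T)$ be the motive of a pair in Voevodsky's category with
$\Q$-coefficients [23], and let $H^m(X,T)$ be the rational cohomology of
its complex points, with its mixed Hodge structure [7].
Equivalences induce isomorphisms on both.
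All mixed Hodge structures are graded-polarizable.
The elements of
$\Hdg^{m,p}(X,T)=\Hom_{\MHS}(\Q,H^m(X,T)(p))$
are called Hodge classes.

\medskip\noindent
{\bf 1.2.~Absolute Hodge cohomology.}
Let $\Z(p)^{\cdh}$ be the cdh motivic complex [23]. It is invariant,
it computes higher Chow groups on smooth schemes, and its rational
cohomology is
$$
H^m_{\cdh}(X,T;\Q(p))=\Hom(M(X,T),\Q(p)[m]).
$$
The mixed Hodge complexes of Deligne and Beilinson [4], [7] define the
Hodge realization, a tensor functor on geometric motives. See [11], and
[8], [21] for the $\infty$-categorical version.
It gives a morphism of invariant presheaves
$$
r:\Q(p)^{\cdh}\to\HH(p),\qquad
\HH(p)(X)=R\Hom_{\MHS}(\Q,R\Gamma(X(\C),\Q)(p)),
$$
which is the usual regulator on smooth schemes.
There are exact sequences
$$
0\to\Ext^1_{\MHS}(\Q,H^{m-1}(X,T)(p))\to H^m\HH(p)(X,T)\to
\Hdg^{m,p}(X,T)\to 0.
\leqno(1.2.1)
$$
A Hodge class is called {\it motivic} if it comes from
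$H^m_{\cdh}(X,T;\Q(p))$.

\medskip\noindent
{\bf 1.3.~Cycle map.}
Let $L\Omega^{<p}(X)$ be the derived global sections of the derived
de Rham complex of $X/k$ modulo the $p$-th step of the Hodge filtration.
It is an iterated extension of the complexes
$R\Gamma(X,\bigwedge^iL_X)[-i]$ for $0\le i<p$, where $L_X$ is the
cotangent complex.
In particular, it has no cohomology in degrees $\ge p$ if $X$ is affine.
Since $k/\Q$ is algebraic, the complex is the same if formed over $\Q$.

Let $\uO^{\bullet}$, $\uO^{\ge p}$, $\uO^{<p}$ be the cdh cohomology
presheaves of the de Rham complex and of its truncations.
On smooth schemes they agree with Zariski cohomology [6]. Hence
$$
\GG(p):=\fib(L\Omega^{<p}\to\uO^{<p})
$$
is a $k$-linear Zariski sheaf which vanishes on smooth schemes.
Hodge-completed derived de Rham cohomology coincides with
$\uO^{\bullet}$, and computes singular cohomology after tensoring with
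$\C$, see [5].
So $\uO^{\bullet}\to\uO^{<p}$ factors through $L\Omega^{<p}$.
Taking fibers over $\uO^{<p}$, we get $\delta:\uO^{\ge p}\to\GG(p)$.

We use the following facts on the motivic complex $\Z(p)^{\M}$ of
Elmanto and Morrow ([9], Theorem~1.1 and \S\S1.1--1.2).
There is a fiber sequence
$$
\Z(p)^{\M}\to\Z(p)^{\cdh}\xrightarrow{\,\delta\tau\,}\GG(p),
\leqno(1.3.1)
$$
where $\tau:\Z(p)^{\cdh}\to\uO^{\ge p}$ is the de Rham cycle class.
Moreover, $H_{\M}^{2p-n}(X,\Q(p))$ is naturally isomorphic to the Adams
eigenspace $K_n(X)_{\Q}^{(p)}$.

Let $F^p(X)$ be the $p$-th step of the Hodge filtration of the mixed
Hodge complex of $X$. For smooth $X$ it is given by logarithmic forms
of degree $\ge p$ on a good compactification.
Projecting to this component, restricting forms to $X$, and using
descent, we get
$$
\varphi:\HH(p)\to F^p\to\uO^{\ge p}\otimes_k\C.
$$
The morphisms $\varphi r$ and $\tau\otimes 1$ from $\Z(p)^{\cdh}$ are
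canonically homotopic.
Indeed, by resolution of singularities it suffices to compare them on
smooth schemes.
There the Zariski cohomology sheaves of the source lie in degrees
$\le p$, and those of the target in degrees $\ge p$.
So the space of morphisms is the discrete set of homomorphisms between
the $p$-th cohomology sheaves.
Such a homomorphism is determined at generic points, where both maps send
a symbol $\{f_1,\dots,f_p\}$ to $df_1/f_1\wedge\dots\wedge df_p/f_p$.
(We normalize the sign of $\varphi$ accordingly.)

We may therefore set $\DD(p)=\fib(\delta\varphi)$, and obtain a morphism
of fiber sequences
$$
\begin{CD}
\Q(p)^{\M} @>>> \Q(p)^{\cdh} @>{\delta\tau}>> \GG(p)\\
@V{cl}VV @V{r}VV @VVV\\
\DD(p) @>>> \HH(p) @>{\delta\varphi}>> \GG(p)\otimes_k\C.
\end{CD}
\leqno(1.3.2)
$$
The group $H^m_{\DD}(X,\Q(p))$ is the cohomology of $\DD(p)(X)$, and
(0.1) is induced by $cl$.

By strictness of the Hodge filtration, $H^mF^p(X,T)$ is a subspace of
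$H^m(X,T)\otimes\C$.
So the map induced by $\delta\varphi$ on cohomology depends only on the
underlying Hodge class. It defines a natural map
$$
o:\Hdg^{m,p}(X,T)\to H^m\GG(p)(X,T)\otimes_k\C.
$$
A Hodge class $\xi$ is {\it strong} if $o(\xi)=0$, or equivalently, if
it comes from $H^m\DD(p)(X,T)$.
From now on the target of (0.2) is the group of strong Hodge classes.

\medskip\noindent
{\bf 1.4.~Proposition.} {\it {\rm (i)} A class in $\Hdg^{m,p}(X)$ which
is strong and motivic comes from $H^m_{\M}(X,\Q(p))$.

\noindent
{\rm (ii)} Suppose every class in $\Hdg^{m-1,p}(X)$ is motivic.
If $x\in H^m_{\M}(X,\Q(p))$ vanishes in $H^m_{\cdh}(X,\Q(p))$ and
$cl(x)=0$, then $x=0$.}

\medskip\noindent
{\it Proof.} If $z$ is a cdh motivic cohomology class with Hodge class
$\xi$, then $o(\xi)=\delta\tau(z)\otimes 1$ by (1.3.2).
So $o(\xi)=0$ implies $\delta\tau(z)=0$, which gives (i).

In (ii) we have $x=\partial g$ with $g\in H^{m-1}\GG(p)(X)$.
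Since $cl(x)=0$, we have $g\otimes 1=o(\xi)$ for some
$\xi\in\Hdg^{m-1,p}(X)$.
By assumption $\xi$ is the class of some $z$.
Then $g=\delta\tau(z)$, and hence $x=0$.

\medskip\noindent
{\bf 1.5.~Lemma} (cf.\ [10]). {\it Let $X$ be quasi-projective.
Every element of $H_{\M}^{2p}(X,\Q(p))$ has the form $f^*c$, where
$f:X\to P$ is a morphism to a product of Grassmannians and
$c\in\CH^p(P)_{\Q}$.
Hence the image of {\rm (0.2)} for $n=0$ is spanned by the classes
$\ch_p$ of vector bundles.}

\medskip\noindent
{\it Proof.} The group $K_0(X)$ is generated by vector bundles, and each
of them is a globally generated bundle tensored with the inverse of a
globally generated line bundle.
So $x\in K_0(X)_{\Q}^{(p)}$ is the pull-back of some $e\in K_0(P)_{\Q}$.
Since pull-back commutes with Adams operations, $x$ is also the
pull-back of the weight $p$ component of $e$.
The last assertion follows because $\ch_p:K_0(P)_{\Q}\to\CH^p(P)_{\Q}$
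is surjective.

\medskip\noindent
{\bf 1.6.~Lemma.} {\it Let $Y$ be a projective variety with isolated
singularities, and $p\ge 1$.
A class $\xi\in H^{2p}(Y)(p)$ is a strong Hodge class if and only if it
vanishes in $H^{2p}(Y(\C),\Omega_Y^{<p})$.}

\medskip\noindent
{\it Proof.} We tensor all de Rham complexes with $\C$.
Since $Y$ is projective, $H^j\uO^{<p}(Y)=H^j(Y(\C),\C)/F^p$, and
$H^{2p}(Y)$ has weights $\le 2p$.
So $\xi$ is a Hodge class if and only if it vanishes in
$H^{2p}\uO^{<p}(Y)$.
The surjection $H^{2p-1}(Y(\C),\C)\to H^{2p-1}\uO^{<p}(Y)$ factors
through $H^{2p-1}L\Omega^{<p}(Y)$. Hence
$$
H^{2p}\GG(p)(Y)\to H^{2p}L\Omega^{<p}(Y)
$$
is injective. By the definition of $\delta$, it sends $o(\xi)$ to the
image of $\xi$ when $\xi$ is a Hodge class.
Thus $\xi$ is a strong Hodge class if and only if it vanishes in
$H^{2p}L\Omega^{<p}(Y)$.

The fiber of $\bigwedge^iL_Y\to\Omega^i_Y$ has finite support and lies
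in negative degrees.
Therefore $H^{2p}L\Omega^{<p}(Y)=H^{2p}(Y,\Omega_Y^{<p})$, and we
conclude by GAGA.

\medskip\noindent
{\bf 1.7.~Lemma.} {\it Let $(X,T)$ be a pair, and $S$ a closed subset of
$X$ which is contained in the smooth locus and disjoint from $T$. Then
$\Hdg^{2p,p}(X,T)\to\Hdg^{2p,p}(X\setminus S,T)$ is surjective.}

\medskip\noindent
{\it Proof.} In the exact sequence
$$
H_S^{2p}(X)\to H^{2p}(X,T)\to H^{2p}(X\setminus S,T)\to H_S^{2p+1}(X),
$$
the group $H^j_S(X)$ has weights $\ge j$.
So a nonzero Hodge class $\xi$ in the third term maps to zero in the
fourth.
By strictness, the inverse image of $\Q\xi$ in $W_{2p}H^{2p}(X,T)$ is
pure of weight $2p$ and surjects onto $\Q\xi$.
It is polarizable, so this surjection splits.

\medskip\noindent
{\bf 1.8.~Lemma.} {\it For every scheme $X$ there is an equivalence
$X'\to X$ with $X'$ affine.}

\medskip\noindent
{\it Proof.} We construct a morphism which is an equivalence over every
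open subset of $X$, by induction on the number of members of an affine
open cover.
Let $X=X_1\cup X_2$ be an open cover such that $X_1$ is affine and
$f:X'_2\to X_2$ is already constructed.
Then $B=f^{-1}(X_1\cap X_2)$ is affine, because $X$ is separated.
A closed embedding $B\subset\A^N$ gives closed embeddings of $B$ into
$X_1\times\A^N$ and $X'_2\times\A^N$.
Glue these two schemes along $B$.
The result $X'$ is affine of finite type, and maps to $X$.
The assertion follows by comparing the Mayer--Vietoris sequence for the
closed cover of $X'$ with that for the open cover of $X$.

\bigskip\bigskip
\centerline{{\bf 2.~Reduction to one singular point}}

\bigskip\noindent
In this section $p\ge 2$, and no conjecture is assumed.
A {\it chain} from a pair $(Z,T)$ to a pair $(Z',T')$ is a finite zigzag
of morphisms of pairs whose backward arrows are equivalences.
It induces a morphism $M(Z,T)\to M(Z',T')$.
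So Hodge classes can be pulled back along a chain, and the pull-back of a
motivic class is motivic.

A {\it triple} $(Z,T,\xi)$ consists of a variety $Z$, a reduced closed
subscheme $T\ne Z$, and a class $\xi\in\Hdg^{2p,p}(Z,T)$.
We say that it {\it reduces to} $(Z',T',\xi')$ if $Z'$ is birational to
$Z\times\P^s$ for some $s$, and $\xi$ is the pull-back of $\xi'$ along a
chain. This relation is transitive.

\medskip\noindent
{\bf 2.1.~Theorem.} {\it Every triple $(Z,T,\xi)$ with $Z$ smooth
quasi-projective reduces to a triple $(Y,y,\eta)$, where $Y$ is normal
and projective, $y$ is a point, $Y\setminus\{y\}$ is smooth, and $\eta$
is strong.}

\medskip
We first compactify, then remove the obstruction $o(\xi)$, and finally
contract the closed subset.
Call a triple {\it good} if $Z$ is smooth projective and $T$ is a
nonempty connected divisor with simple normal crossings.

\medskip\noindent
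{\bf 2.2.~Proposition.} {\it Every triple $(Z,T,\xi)$ with $Z$ smooth
quasi-projective reduces to a good triple.}

\medskip\noindent
{\it Proof.} Taking the product with $\A^2$, we may assume $\dim Z\ge 2$.
By resolution of singularities, there are a smooth projective variety
$Z'$, a reduced divisor $S'+T'$ on it with simple normal crossings, and
an equivalence
$$
(Z'\setminus S',T'\setminus S')\to(Z,T)
$$
of type (1.1.1).
Let $b:Z''\to Z'$ be the blow-up of the ideal $\O(-S')+\O(-T')$,
followed by a resolution.
It is an isomorphism outside $S'\cap T'$, so we regard $Z'\setminus S'$
and $Z'\setminus T'$ as open subsets of $Z''$.
The closures $S''$ and $T''$ of $S'\setminus T'$ and $T'\setminus S'$ in
$Z''$ are disjoint. We claim that the restriction
$$
H^j(Z''\setminus S'',T'')\to H^j(Z'\setminus S',T'\setminus S')
\leqno(2.2.1)
$$
has a section in the category of mixed Hodge structures.

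We work in the derived category of mixed Hodge modules [19].
Consider the open embeddings
$$
v:Z''\setminus S''\to Z'',\quad u:Z'\setminus T'\to Z'',\quad
u':Z''\setminus T''\to Z'',
$$
and put $K=v_*\Q$.
The image of $u$ is contained in that of $u'$, so there is a morphism
$u_!u^*K\to u'_!u'^*K$.
Its target has cohomology $H^j(Z''\setminus S'',T'')$, because
$S''\cap T''=\emptyset$.
On the open subset $Z'\setminus S'$, the morphism is the identity of the
extension by zero of the constant sheaf on $Z'\setminus(S'\cup T')$.
Hence the composition of
$$
H^j(Z'',u_!u^*K)\to H^j(Z''\setminus S'',T'')
$$
with (2.2.1) is the restriction
$H^j(Z',A)\to H^j(Z'\setminus S',A)$, where $A=b_*u_!u^*K$.

Locally in the classical topology, $Z'$ is a product in which $S'$ comes
from the first factor and $T'$ from the second.
There $A$ is the external product of the direct image of the constant
sheaf across $S'$ and its extension by zero across $T'$.
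By the K\"unneth formula, $A$ is the direct image of its restriction to
$Z'\setminus S'$.
So the above composition is bijective, and the claim follows.

By the claim and Lemma~(1.7), $\xi$ is the pull-back of a class in
$\Hdg^{2p,p}(Z'',T'')$.
Choose an irreducible closed curve $C\subset Z''$ meeting every connected
component of $T''$.
We have $H^j(T''\cup C,T'')=0$ for $j\ge 3$. Since $p\ge 2$, this gives
$$
H^{2p}(Z'',T''\cup C)=H^{2p}(Z'',T'').
$$
Finally, take a log resolution of $(Z'',T''\cup C)$ which is an
isomorphism outside $T''\cup C$.
The inverse image of $T''\cup C$ is connected by Zariski's main theorem.
This gives a good triple.

\medskip\noindent
{\bf 2.3.~Proposition.} {\it Every good triple $(Z,T,\xi)$ reduces to a
good triple whose class is strong.}

\medskip\noindent
{\it Proof.} Let $T_1,\dots,T_l$ be the components of $T$, and
$T_I=\bigcap_{i\in I}T_i$ for nonempty $I$.
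Define a reduced closed subscheme of $Z\times\P^{l-1}$ by
$$
W=\{(z,t):\text{for each $i$, either $z\in T_i$ or $t_i=0$}\}.
$$
It maps onto $T$, and the fibers are linear subspaces. So $W$ is
connected.

The open subsets $W_i=W\cap\{t_i\ne 0\}$ cover $W$, and
$W_I=\bigcap_{i\in I}W_i$ maps into $T_I$.
By Zariski descent, the pull-back from $T$ to $W$ factors as
$$
\GG(p)(T)\to\lim_I\GG(p)(T_I)\to\lim_I\GG(p)(W_I)=\GG(p)(W).
$$
It is zero, since the $T_I$ are smooth.
The sheaf $\GG(p)$ also vanishes on $Z$ and on $Z\times\P^{l-1}$.
Hence the pull-back $\xi'$ of $\xi$ to $(Z\times\P^{l-1},W)$ is strong.

It remains to recover $\xi$ from $\xi'$.
Identify $\Delta=\{\sum t_i\ne 0\}\subset\P^{l-1}$ with the affine space
$\{\sum t_i=1\}$, with vertices $e_i$, and put
$W^{\circ}=W\cap(Z\times\Delta)$.
For $i\in I$, the homotopy
$$
(z,t,\lambda)\mapsto(z,\lambda t+(1-\lambda)e_i)
$$
contracts the reduced inverse image of $T_I$ in $W^{\circ}$ onto
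$T_I\times\{e_i\}$.
By Mayer--Vietoris for the closed cover $\{T_i\}$, the morphism
$W^{\circ}\to T$ is an equivalence. Thus
$$
(Z,T)\leftarrow(Z\times\Delta,W^{\circ})\to(Z\times\P^{l-1},W)
$$
is a chain along which $\xi'$ pulls back to $\xi$.
Now take a log resolution of $(Z\times\P^{l-1},W)$ as at the end of
(2.2). The pull-back of $\xi'$ is still strong, since $o$ is natural.

\medskip\noindent
{\bf 2.4.~Proof of Theorem~(2.1).}
By (2.2) and (2.3), we may assume that $(Z,T,\xi)$ is good and $\xi$ is
strong.
Let $w\in\Gamma(Z,\O(T))$ be an equation of $T$.
By Serre's theorems, there is a very ample line bundle $L$ such that
$L(T)$ is generated by global sections $a_1,\dots,a_N$, and
$$
H^q(Z,\Omega_Z^a(-cT)\otimes L^j)=0\quad\text{for}\,\,\,
q,j\ge 1,\,\,\,a\ge 0,\,\,\,0\le c\le p.
\leqno(2.4.1)
$$
Let $\rho:E\to Z$ be the total space of $(L^{-1})^{\oplus N}$, with
tautological sections $x_i$ of $\rho^*L^{-1}$. Set
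$$
V'=\{\textstyle\sum_i a_ix_i=w\}\subset E.
$$
The equation is a section of $\rho^*\O(T)$.
Since the $a_i$ have no common zero, $V'\to Z$ is a torsor under a vector
bundle.
The scheme-theoretic intersection of $V'$ with the zero section is $T$.
So $(V',T)\to(Z,T)$ is an equivalence.

The very ample bundle $L$ embeds $E$ as a closed subscheme of
$Z\times(\Gamma(Z,L)^{\vee})^{\oplus N}$.
The second projection is proper on $E$, and its fiber over the origin is
the zero section, as a set.
Away from the origin it is a closed embedding, because any nonzero $x_i$
determines the point of $Z$.
Let $\pi:V'\to V$ be the Stein factorization of its restriction to $V'$.
Then $V$ is normal and affine, $\pi$ maps the connected divisor
$T\subset Z$ to one point $y$, and
$V'\setminus T\simeq V\setminus\{y\}$.
So $\pi:(V',T)\to(V,y)$ is also an equivalence.
Let $\xi_V\in\Hdg^{2p,p}(V,y)$ be the class corresponding to $\xi$.

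To see that $\xi_V$ is strong, we first show
$$
H^mL\Omega^{<p}(V',T)=0\quad\text{for}\,\,\,m\ge p.
\leqno(2.4.2)
$$
For an effective divisor $D$ on a smooth variety $P$, the cotangent
complex of $D$ is $[\O(-D)|_D\to\Omega^1_P|_D]$.
Hence $\bigwedge^iL_D$ has a natural finite filtration with graded pieces
$$
\Omega_P^{i-e}(-eD)|_D\,[e]=
{\rm Cone}\bigl(\Omega_P^{i-e}(-(e+1)D)\to\Omega_P^{i-e}(-eD)\bigr)[e]
$$
for $0\le e\le i$.
Apply this to $V'\subset E$ and to its restriction $T\subset Z$ to the
zero section.
Let $K^a$ be the kernel of the surjection
$\rho_*\Omega_E^a\to\Omega^a_Z$.
We find that, for $i<p$, the fiber of
$$
R\Gamma(V',\textstyle\bigwedge^iL_{V'})\to R\Gamma(T,\bigwedge^iL_T)
\leqno(2.4.3)
$$
is an iterated extension of complexes $R\Gamma(Z,K^a(-cT))[s]$ with
$s\ge 0$ and $0\le c\le p$.

The sheaf $\rho_*\Omega_E^a$ has a finite filtration with graded pieces
$$
\Omega_Z^{a-e}\otimes\textstyle\bigwedge^e(L^{\oplus N})\otimes
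\Sym^{\bullet}(L^{\oplus N}),
$$
and $K^a$ is its part of positive degree in $L$.
So $K^a$ is an iterated extension of direct sums of sheaves
$\Omega_Z^{a'}\otimes L^j$ with $j\ge 1$.
By (2.4.1), the fiber of (2.4.3) has no cohomology in positive degrees.
This proves (2.4.2).

The same vanishing holds for $(V,y)$, because $L\Omega^{<p}(V,y)$ is a
direct summand of $L\Omega^{<p}(V)$ and $V$ is affine.
Since $2p-1\ge p$, the connecting map
$$
H^{2p-1}\uO^{<p}\to H^{2p}\GG(p)
$$
is bijective for both $(V,y)$ and $(V',T)$.
By cdh descent, $\pi$ induces an isomorphism on $\uO^{<p}$ of these
pairs. It therefore induces an isomorphism on $H^{2p}\GG(p)$.
The class $\pi^*\xi_V$ is the pull-back of $\xi$, so it is strong.
Hence $\xi_V$ is strong.

Take a projective closure of $V$, and resolve its singularities other
than $y$ without changing $V$. Let $Y$ be the resulting normal projective
variety. It is birational to $Z\times\P^{N-1}$.
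By Lemma~(1.7), $\xi_V$ extends to $\eta\in\Hdg^{2p,p}(Y,y)$.
Mayer--Vietoris for $Y=V\cup(Y\setminus\{y\})$ gives
$\GG(p)(Y,y)=\GG(p)(V,y)$, so $\eta$ is strong.
The required chain is
$$
(Z,T)\leftarrow(V',T)\to(V,y)\to(Y,y).
$$
This proves Theorem~(2.1).

\bigskip\bigskip
\centerline{{\bf 3.~Proof of Theorem~(0.3)}}

\bigskip\noindent
Throughout this section $p\ge 2$, and H$(p)$ is assumed.
The rational assertions of Theorem~(0.3) are contained in (3.1) and
(3.2), and the integral ones are proved in (3.3).

\medskip\noindent
{\bf 3.1.~Theorem.} {\it {\rm (i)} If $Z$ is a smooth quasi-projective
rational variety and $T\subset Z$ is closed, then every class in
$\Hdg^{2p,p}(Z,T)$ is motivic.

\noindent
{\rm (ii)} For every scheme $X$ and $n\ge 1$, every class in
$\Hdg^{2p-n,p}(X)$ is motivic, and {\rm (0.2)} is surjective.

\noindent
{\rm (iii)} For every scheme $X$, every class in $\Hdg^{2p-2,p-1}(X)$ is
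motivic.}

\medskip\noindent
{\it Proof.} (i) We may assume that $T$ is reduced and $T\ne Z$.
Apply Theorem~(2.1) to a given class $\xi$. The variety $Y$ is rational.
By Lemma~(1.6) and H$(p)$, the image of $\eta$ in $H^{2p}(Y)(p)$ is a
linear combination of Chern characters. So it is motivic by Lemma~(1.5).
Since $M(Y)=\Q\oplus M(Y,y)$, the class $\eta$ is motivic, and so is its
pull-back $\xi$.

(ii) For the first assertion we may assume, by Lemma~(1.8), that $X$ is a
nonempty closed subscheme of $\A^N$. A point of $X$ gives a decomposition
$$
M(X)=\Q\oplus M(\A^N,X)[-1].
\leqno(3.1.1)
$$
For any pair $(Z,T)$ we have
$$
M(Z\times\A^1,\,T\times\A^1\cup Z\times\{0,1\})=M(Z,T)[1].
$$
Applying this $n-1$ times, we get
$M(X)[n]=\Q[n]\oplus M(\A^{N+n-1},T)$ for some closed subset $T$.
The first summand has no Hodge class of twist $p$, and (i) applies to the
second.
The surjectivity of (0.2), for the original scheme $X$, now follows from
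Proposition~(1.4)(i).

(iii) The motive $M(X)(1)[1]$ is a direct summand of $M(X\times\G_m)$.
So it is enough to apply (ii) to $X\times\G_m$ with $n=1$.

\medskip\noindent
{\bf 3.2.~Theorem.} {\it For every scheme $X$ and $n\ge 0$, the map
{\rm (0.1)} is injective.}

\medskip\noindent
{\it Proof.} For $x\in H_{\M}^{2p-n}(X,\Q(p))$, let $\bar x$ denote its
image in cdh motivic cohomology.
By Proposition~(1.4)(ii) and Theorem~(3.1)(ii), it suffices to prove
$$
r(\bar x)=0\,\Longrightarrow\,\bar x=0.
\leqno(3.2.1)
$$

We first reduce this to $n=0$.
Let $C$ be the union of two copies of $\P^1$ glued along $\{0,\infty\}$.
It is covered by $C_0=C\setminus\{\infty\}$ and
$C_{\infty}=C\setminus\{0\}$, whose intersection is $\G_m\sqcup\G_m$.
For a Zariski sheaf $\E$, the Mayer--Vietoris boundary defines a map,
natural in $\E$,
$$
\sigma:H^m\E(X)\to H^{m+1}\E(X\times C),\qquad
\sigma(e)=\partial({\rm pr}^*e,0).
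$$
If $\E$ is invariant, then $\sigma$ is injective.
Indeed, $C_0$ and $C_{\infty}$ are $\A^1$-contractible, so the kernel of
$\partial$ consists of the elements $({\rm pr}^*e',{\rm pr}^*e')$, and
${\rm pr}^*$ is injective.
Replacing $x$ by $\sigma^nx$ and $X$ by $X\times C^n$, we may assume
$n=0$ in (3.2.1).
Pulling $x$ back by the equivalence of Lemma~(1.8), we may also assume
that $X$ is affine.

By Lemma~(1.5), $x$ is pulled back from a product $P$ of Grassmannians.
Together with a closed embedding $X\subset\A^N$, this gives a closed
embedding $X\subset Z:=P\times\A^N$ and a class $c\in\CH^p(Z)_{\Q}$ with
$c|_X=\bar x$.
If $r(\bar x)=0$, then $r(c)$ lifts to $H^{2p}\HH(p)(Z,X)$.
So the cohomology class of $c$ lifts to $\Hdg^{2p,p}(Z,X)$.
By Theorem~(3.1)(i), this lift comes from some
$c'\in H^{2p}_{\cdh}(Z,X;\Q(p))$.
The image of $c'$ in $\CH^p(Z)_{\Q}$ is homologous to $c$.
It is therefore equal to $c$, since
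$\CH^p(Z)_{\Q}=\CH^p(P)_{\Q}$ injects into cohomology.
Hence $\bar x=c|_X=0$.

\medskip\noindent
{\bf 3.3.~Integral coefficients.}
For $A=\Z,\Q,\Q/\Z$, let $B_A(X)=R\Gamma(X(\C),A(p))$.
The group $H^m_{\DD}(X,\Z(p))$ is the cohomology of
$\DD_{\Z}(p):=\DD(p)\times_{B_{\Q}}B_{\Z}$.
The integral form of (0.2) has as its target the classes in
$H^m(X(\C),\Z(p))$ whose rational image is a strong Hodge class.
The integral Betti realization and $cl$ give a morphism of fiber
sequences
$$
\begin{CD}
\Z(p)^{\M} @>>> \Q(p)^{\M} @>>> \Q/\Z(p)^{\M}\\
@VVV @V{cl}VV @V{\beta}VV\\
\DD_{\Z}(p) @>>> \DD(p) @>>> B_{\Q/\Z}.
\end{CD}
$$
By (1.3.1), $\Q/\Z(p)^{\M}=\Q/\Z(p)^{\cdh}$. So the cone of $\beta$ is a
cdh sheaf.
On smooth schemes it has no cohomology in degrees $\le p$, by the
Beilinson--Lichtenbaum conjecture proved by Rost and Voevodsky [22].
By resolution of singularities and descent, the same holds on all
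schemes.
Thus $\beta$ is bijective in degrees $\le p$ and injective in degree
$p+1$. Put $m=2p-n$.

Suppose $n\ge p-1$, so that $m\le p+1$ and $n\ge 1$.
Let $\xi$ be an integral class in the target of (0.2).
By (3.1), its rational image comes from some $z\in H^m_{\M}(X,\Q(p))$.
The reduction of $z$ modulo $\Z$ vanishes by the injectivity of $\beta$.
So $z$ lifts to an integral element, whose class differs from $\xi$ by
the boundary of an element of $H^{m-1}B_{\Q/\Z}(X)$.
That element is in the image of $\beta$, since $m-1\le p$.
This proves the surjectivity.

Suppose $n\ge p-2$, and let $x\in H^m_{\M}(X,\Z(p))$ vanish in
$H^m_{\DD}(X,\Z(p))$.
By (3.2), $x=\partial t$ with $t\in H^{m-1}_{\M}(X,\Q/\Z(p))$.
Then $\beta(t)$ comes from $H_{\DD}^{m-1}(X,\Q(p))$, so it is the
reduction of a strong Hodge class.
By (3.1), that class comes from some $z\in H_{\M}^{m-1}(X,\Q(p))$.
Since $m-1\le p+1$, the injectivity of $\beta$ shows that $t$ is the
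reduction of $z$. Hence $x=0$.
The proof of Theorem~(0.3) is complete.

\medskip\noindent
{\bf 3.4.~Remarks.} (i) Let $X$ be a separated scheme of finite type over
$\C$, with models $X_R$ over the sufficiently large finitely generated
$k$-subalgebras $R\subset\C$. We regard $X_R$ as a $k$-scheme.
Motivic cohomology commutes with this limit ([9], Theorem~1.1).
So H$(p)$ implies, for $n\ge 0$, the injectivity of
$$
H_{\M}^{2p-n}(X,\Q(p))\to\varinjlim_R H_{\DD}^{2p-n}(X_R,\Q(p)).
$$
This extends the assertion on the refined cycle map in [20],
Theorem~0.3, to singular complex schemes.

\medskip
(ii) For smooth $X$ and $m\le 0$, we have $H^m_{\DD}(X,\Q(p))=0$ by
(1.2.1). By a limit and transfer argument, H$(p)$ therefore gives
$H^m_{\M}(F,\Q(p))=0$ for $m\le 0$ and every field $F$ of characteristic
zero.
For smooth projective $X$ and $n=0$, Theorem~(3.2) is the rational
injectivity of the Abel--Jacobi map in codimension $p$.

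\bigskip\bigskip
\centerline{{\bf 4.~Proof of Theorem~(0.4)}}

\bigskip\noindent
To apply Saito's theorem to singular schemes, we find their motives
inside those of smooth varieties. The construction is deformation to the
normal cone, and it raises the weight.

\medskip\noindent
{\bf 4.1.~Lemma.} {\it Let $Z$ be a smooth quasi-projective scheme, and
$T=T_1+\dots+T_l$ a reduced divisor with simple normal crossings, with
each $T_i$ smooth.
Then $M(Z,T)(l)[l]$ is a direct summand of $M(U)$ for some smooth
quasi-projective scheme $U$.}

\medskip\noindent
{\it Proof.} We use induction on $l$, the case $l=0$ being trivial.
Let $f$ be an equation of $T_1$, and define $Z'$ in the total space of
$\O\oplus\O(T_1)$ by $xy=f$.
It is smooth, and the inverse image $R'$ of $R:=T_2+\dots+T_l$ is a
divisor with simple normal crossings which is a sum of $l-1$ smooth
divisors. Consider the square
$$
\begin{CD}
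T_1\times\G_m @>>> Z\times\G_m\\
@VVV @VVV\\
T_1\times\A^1 @>>> Z',
\end{CD}
$$
where the bottom arrow is the inclusion of $\{y=0\}$, and the vertical
arrows are the inclusions of $\{x\ne 0\}$.
The divisor $\{x=0\}$ in $Z'$ is a line bundle over $T_1$, and meets
$\{y=0\}$ transversally in its zero section.
By the Gysin isomorphism, the map between the cones of the vertical
arrows is an isomorphism of motives. So the square of motives is
cocartesian.

The same argument applies over every intersection of components of $R$.
By Mayer--Vietoris, the square is cocartesian over $R$, and hence also
relative to $R$.
Put $A=M(T_1,T_1\cap R)$ and $B=M(Z,R)$, so that the cone of $A\to B$ is
$M(Z,T)$. Then $M(Z',R')$ is the pushout of
$$
A\leftarrow A\oplus A(1)[1]\to B\oplus B(1)[1].
$$
Thus $M(Z',R')=B\oplus M(Z,T)(1)[1]$, and we apply the inductive
hypothesis to $(Z',R')$.

\medskip\noindent
{\bf 4.2.~Proof of Theorem~(0.4).}
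Assume (a), and consider the following property of a geometric motive:
in every degree and twist, $r$ is injective and all Hodge classes are
motivic.
It is preserved by finite direct sums, direct summands, shifts and Tate
twists.
By Saito's theorem it holds for $M(U)$ if $U$ is smooth quasi-projective.
(For $m>2p$ or $p<0$, both $H^m_{\cdh}(U,\Q(p))$ and $\Hdg^{m,p}(U)$
vanish.)
By Lemma~(4.1) and log resolution, it holds for $M(\A^N,T)$ with $T$ any
closed subscheme.
By Lemma~(1.8) and the decomposition (3.1.1), it holds for $M(X)$ with
$X$ any scheme.
This gives (d), and (c) follows by Proposition~(1.4).

Each of (c) and (d) implies that (0.2) is surjective for $n=0$ and
projective $X$. In the case of (d) we use Proposition~(1.4)(i).
By Lemmas~(1.5) and (1.6), this surjectivity implies (b).

Finally, assume (b).
The Hodge conjecture over $k$ follows from Theorem~(3.1)(iii).
The injectivity of (0.1) for smooth projective varieties follows from
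Theorem~(3.2) if $p\ge 2$, and is classical if $p\le 1$.
So (a) holds, and Theorem~(0.4) is proved.

\medskip\noindent
{\bf 4.3.~Remark.}
By Theorem~(3.1)(iii) and (1.4)--(1.6), H$(p+1)$ implies the surjectivity
of (0.2) in weight $p$ for $n=0$ and all schemes, and hence implies
H$(p)$.
So in (b) it is enough to assume H$(p)$ for infinitely many $p$.
We do not know whether the conclusions of Theorem~(0.3) for a single $p$
imply H$(p)$ for the same $p$.

\bigskip\bigskip
\centerline{{\bf References}}

\medskip
{\small
\begin{itemize}
\item[{[1]}] D.~Arapura, A Lefschetz $(1,1)$ theorem for singular
varieties, arXiv:1605.00587.
\item[{[2]}] D.~Arapura and S.-J.~Kang, K\"ahler--de Rham cohomology and
Chern classes, Comm. Algebra 39 (2011).
\item[{[3]}] L.~Barbieri-Viale and V.~Srinivas, The N\'eron--Severi group
and the mixed Hodge structure on $H^2$, J. Reine Angew. Math. 450 (1994).
\item[{[4]}] A.~Beilinson, Notes on absolute Hodge cohomology, Contemp.
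Math. 55 (1986).
\item[{[5]}] B.~Bhatt, Completions and derived de Rham cohomology,
arXiv:1207.6193.
\item[{[6]}] G.~Corti\~nas, C.~Haesemeyer and C.~Weibel, $K$-regularity,
$cdh$-fibrant Hochschild homology, and a conjecture of Vorst, J. Amer.
Math. Soc. 21 (2008).
\item[{[7]}] P.~Deligne, Th\'eorie de Hodge II, III, Publ. Math. IHES 40
(1971), 44 (1974).
\item[{[8]}] B.~Drew, Motivic Hodge modules, arXiv:1801.10129.
\item[{[9]}] E.~Elmanto and M.~Morrow, Motivic cohomology of
equicharacteristic schemes, arXiv:2309.08463.
\item[{[10]}] W.~Fulton, Rational equivalence on singular varieties,
Publ. Math. IHES 45 (1975).
\item[{[11]}] A.~Huber, Realization of Voevodsky's motives, J. Algebraic
Geom. 9 (2000); Corrigendum, ibid. 13 (2004).
\item[{[12]}] U.~Jannsen, Mixed motives and algebraic $K$-theory, Lect.
Notes in Math. 1400, Springer, 1990.
\item[{[13]}] R.~de Jeu and J.~D.~Lewis, Beilinson's Hodge conjecture for
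smooth varieties, J. K-Theory 11 (2013); arXiv:1104.4364.
\item[{[14]}] J.-P.~Jouanolou, Une suite exacte de Mayer--Vietoris en
$K$-th\'eorie alg\'ebrique, in Lect. Notes in Math. 341, Springer, 1973.
\item[{[15]}] M.~Kerr and J.~D.~Lewis, The Abel--Jacobi map for higher
Chow groups, II, Invent. Math. 170 (2007); arXiv:math/0611333.
\item[{[16]}] J.~Koll\'ar, Dual graphs of exceptional divisors, preprint,
2012.
\item[{[17]}] A.~Konovalov, Du Bois cohomology of noncommutative spaces
and the Hodge numbers invariance conjecture for singular varieties,
arXiv:2611.01508.
\item[{[18]}] M.~Levine, Deligne--Beilinson cohomology for singular
varieties, Contemp. Math. 126 (1992).
\item[{[19]}] M.~Saito, Mixed Hodge modules, Publ. RIMS 26 (1990); Mixed
Hodge complexes on algebraic varieties, Math. Ann. 316 (2000).
\item[{[20]}] M.~Saito, Hodge-type conjecture for higher Chow groups,
arXiv:math/0201113.
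\item[{[21]}] S.~Tubach, On the Nori and Hodge realisations of Voevodsky
motives, arXiv:2309.11999.
\item[{[22]}] V.~Voevodsky, On motivic cohomology with
$\Z/l$-coefficients, Ann. of Math. 174 (2011).
\item[{[23]}] V.~Voevodsky, A.~Suslin and E.~M.~Friedlander, Cycles,
transfers, and motivic homology theories, Ann. of Math. Studies 143,
Princeton, 2000.
\end{itemize}
}

\end{document}
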